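\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\mult}{mult}
\newcommand{\F}{\mathcal F}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{$K_t$-minor-free graphs with large maximum degree $\Delta$ are list $2$-distance $O(t^{2/3}\Delta)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2$-distance coloring gives different colors to any two vertices at distance at most two. Planar graphs of maximum degree $\Delta$ can require about $\frac32\Delta$ colors, and Havet, van den Heuvel, McDiarmid and Reed asked what replaces $\frac32$ in other minor-closed classes. For $K_t$-minor-free graphs, the greedy algorithm gives $O(t\sqrt{\log t})$. We prove that the true order is $t^{2/3}$. We also identify the constant of every proper minor-closed class: it is the largest integrality gap of the matching problem in an explicit family of hypergraphs. For instance, it equals $2$ for $K_5$-minor-free graphs and $\frac73$ for $K_{4,4}$-minor-free graphs. All the results hold for list coloring.
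\end{abstract}

\section{Introduction}

Graphs are finite and simple. The \emph{square} $G^2$ of a graph $G$ is obtained by joining all pairs of vertices at distance two, and a \emph{$2$-distance coloring} of $G$ is a proper coloring of $G^2$. We write $\chi^2(G)$, $\chi^2_\ell(G)$ and $\chi^2_f(G)$ for the chromatic, list chromatic and fractional chromatic numbers of $G^2$. If $\Delta(G)$ is the maximum degree of $G$, then
\[
\Delta(G)+1\le\chi^2_f(G)\le\chi^2(G)\le\chi^2_\ell(G)\le\Delta(G)^2+1 .
\]
Much of the work on these parameters comes from the following conjecture.

\begin{conjecture}[Wegner~\cite{w77}]
Every planar graph $G$ with $\Delta(G)\ge 8$ satisfies $\chi^2(G)\le\lfloor\frac32\Delta(G)\rfloor+1$.
\end{conjecture}

A proof for large $\Delta(G)$ has recently been announced~\cite{weg26}. Sparser graphs need fewer colors. Bonamy, L\'ev\^eque and Pinlou~\cite{blp14} showed that $\Delta+2$ colors suffice when $\Delta\ge17$ and the maximum average degree is less than $3$. Bonamy, Cranston and Postle~\cite{bcp19} obtained the same bound for planar graphs of girth at least $5$ and large degree.

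In the other direction, the constant $\frac32$ survives well beyond the plane.

\begin{theorem}[Havet, van den Heuvel, McDiarmid and Reed~\cite{hhmr}]\label{thm:hhmr}
For fixed $k$, every $K_{3,k}$-minor-free graph $G$ satisfies $\chi^2_\ell(G)\le(\frac32+o(1))\Delta(G)$.
\end{theorem}

This covers all graphs on a fixed surface (see also~\cite{aeh13}), but not the $K_5$-minor-free graphs. For a general minor-closed class, the bound recorded in~\cite[Section~6]{hhmr} is the greedy one: the square of a $q$-degenerate graph is $(2q-1)\Delta$-degenerate~\cite{kmr01}. With the Kostochka--Thomason bound~\cite{k84,t84}, this gives $O(t\sqrt{\log t}\,\Delta)$ colors for $K_t$-minor-free graphs. Havet et al.\ doubted that the greedy bound is best possible, and asked for the correct coefficient of $\Delta$ in each class. We are not aware of any earlier bound in which this coefficient is sublinear in $t$. Our first result finds its order of magnitude.

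\begin{theorem}\label{thm:main}
Let $t\ge4$. Every $K_t$-minor-free graph $G$ satisfies
\[
\chi^2_\ell(G)\le 20000\,t^{2/3}\Delta(G)+243\,t^8 .
\]
For every integer $\Delta\ge t^{2/3}$, there is a $K_t$-minor-free graph $G$ with $\Delta(G)\le\Delta$ and $\chi^2(G)\ge\lfloor t^{2/3}\rfloor\lfloor\Delta/2\rfloor$.
\end{theorem}

The exact coefficient can be described in terms of hypergraphs. A \emph{hypergraph} $H$ is a finite family of nonempty sets, called \emph{edges}, whose elements are called \emph{points}. A \emph{matching} is a set of disjoint edges. A \emph{fractional matching} gives each edge $e$ a value $x_e\ge0$ so that $\sum_{e\ni p}x_e\le1$ for every point $p$. Let $\gap(H)$ be the largest ratio, over all nonzero nonnegative weightings of the edges, between the maximum weight of a fractional matching and the maximum weight of a matching.

Let $I_m(H)$ be the bipartite graph with one vertex for each point and $m$ vertices for each edge $e$. These are the \emph{copies} of $e$, and they are adjacent to the points of $e$. We say that $H$ is \emph{admissible} for a class $\F$ if $I_m(H)\in\F$ for all $m$, and we set
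\[
\rho(\F)=\sup\{\gap(H): H\text{ is admissible for }\F\}.
\]
A minor-closed class is \emph{proper} if it does not contain all graphs. If it misses some star, then its degrees are bounded, so we leave this case aside.

\begin{theorem}\label{thm:formula}
Let $\F$ be a proper minor-closed class that contains all stars. As $\Delta\to\infty$, the maximum of $\chi^2_\ell(G)$ over the graphs $G\in\F$ with $\Delta(G)\le\Delta$ is $(\rho(\F)+o(1))\Delta$. The same holds for $\chi^2(G)$.
\end{theorem}

The parameter $\rho$ can be computed for several classes.

\begin{theorem}\label{thm:values}
\begin{enumerate}
\item[(i)] The class of $K_5$-minor-free graphs has $\rho=2$.
\item[(ii)] For $k\ge s\ge3$, the class of $K_{s,k}$-minor-free graphs has $\rho\le s-2+\frac1{s-1}$. Equality holds if $k\ge(s-2)^2$ and there is a projective plane of order $s-2$ (a triangle counts as a plane of order $1$).
\end{enumerate}
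\end{theorem}

The case $s=3$ gives a new proof of Theorem~\ref{thm:hhmr}, and the case $s=4$ gives the constant $\frac73$ for every $k\ge4$.

Kostochka and Woodall~\cite{kw01} conjectured that $\chi^2_\ell=\chi^2$ for all graphs, and Kim and Park~\cite{kp15} disproved this. The proof of Theorem~\ref{thm:formula} shows that the conjecture is asymptotically true in minor-closed classes. The statement is an analogue of Kahn's theorem on the list chromatic index~\cite{k00}.

\begin{theorem}\label{thm:frac}
For all $t\ge4$ and $\varepsilon>0$, every $K_t$-minor-free graph $G$ of sufficiently large maximum degree satisfies $\chi^2_\ell(G)\le(1+\varepsilon)\chi^2_f(G)$.
\end{theorem}

Sections~\ref{sec:method} and~\ref{sec:term} present the tools and the notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:minors}, Theorem~\ref{thm:values} in Section~\ref{sec:structure}, and Theorems~\ref{thm:formula} and~\ref{thm:frac} in Section~\ref{sec:rules}.

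\section{Method}\label{sec:method}

We order the vertices so that each one has a bounded set of earlier neighbors. Apart from a sparse set of exceptions, two vertices conflict exactly when these sets intersect. The problem thus becomes one of edge-coloring a hypergraph.

For Theorem~\ref{thm:main}, we show that if this hypergraph has many intersecting pairs, then a random sample of its edges produces the line graph $L(K_n)$ as a minor. The Hadwiger number of $L(K_n)$ has order $n^{3/2}$, which explains the exponent.

For Theorem~\ref{thm:formula}, we gather the vertices into large groups with nearly the same earlier neighbors. Each color is then offered to a random matching of groups, chosen independently in regions of bounded diameter. The Lov\'asz Local Lemma ensures that every vertex is offered enough colors to finish greedily.

Besides the Local Lemma, Hoeffding's inequality and the Graph Minor Theorem~\cite{rs04}, we use three known results. The first is the case $r=2$ of the bound $\mathrm{col}_r(G)\le\binom{t-1}{2}(2r+1)$.

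\begin{lemma}[Van den Heuvel et al.~\cite{hoqrs17}]\label{lem:order}
Let $t\ge4$. The vertices of a $K_t$-minor-free graph can be linearly ordered so that, for every vertex $v$, at most $3t^2$ vertices $u<v$ are adjacent to $v$ or have a common neighbor $w>v$ with $v$.
\end{lemma}

\begin{lemma}[DeVos et al.~\cite{ddfmms14}]\label{lem:imm}
A graph of minimum degree at least $200n$ contains an immersion of $K_n$, that is, $n$ distinct vertices and pairwise edge-disjoint paths, one between each two of them.
\end{lemma}

\begin{lemma}[Klein, Plotkin and Rao~\cite{kpr93}; see also~\cite{aggnt19}]\label{lem:kpr}
For all $t$ and $\varepsilon>0$, there is $D$ such that every $K_t$-minor-free graph $G$ has a random vertex partition with the following properties. Two vertices of the same part are always at distance at most $D$ in $G$. The ends of each edge lie in different parts with probability at most $\varepsilon$.
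\end{lemma}

\section{Terminology}\label{sec:term}

Whenever $G$ is $K_t$-minor-free, we put $d=3t^2$ and fix an order given by Lemma~\ref{lem:order}. Let $R(v)$ be the set of vertices $u$ counted in that lemma, and let $N^-(v)\subseteq R(v)$ be the set of earlier neighbors of $v$. Both sets have size at most $d$. By definition,
\begin{equation}\label{eq:R}
\text{if } u<w \text{ both belong to } N^-(v), \text{ then } u\in R(w).
\end{equation}

An edge $uv$ of $G^2$ is \emph{direct} if $N^-(u)\cap N^-(v)=\emptyset$. If $uv$ is direct and $u<v$, then either $u\in R(v)$, or $u\in N^-(w)$ for some $w\in N^-(v)$. Hence
\begin{equation}\label{eq:direct}
\text{each vertex is joined to at most } 2d^2 \text{ earlier vertices by direct edges.}
\end{equation}

The \emph{rank} of a hypergraph $H$ is the maximum size of an edge. Its \emph{shadow} is the graph on the points in which two points are adjacent if some edge contains both. For an edge $e$, let $N[e]$ be the set of edges that meet $e$, including $e$. We write $x(A)$ for $\sum_{e\in A}x_e$.

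We will use the following dual description of the gap. For every fractional matching $x$ of $H$,
\begin{equation}\label{eq:dual}
\text{some random matching contains each edge } e \text{ with probability at least } x_e/\gap(H).
\end{equation}
Indeed, otherwise a hyperplane with nonnegative coefficients would separate $x/\gap(H)$ from the convex hull of the matchings. These coefficients would be a weighting with ratio larger than $\gap(H)$.

Finally, $H_n$ denotes the hypergraph whose points are the edges of $K_n$ and whose edges are the $n$ stars of $K_n$. It has rank $n-1$, each point lies in two edges, any two edges meet, and the shadow is $L(K_n)$.

\section{Forbidden minors}\label{sec:minors}

The order of magnitude in the first lemma is known~\cite{ckr08}. We give a short construction.

\begin{lemma}\label{lem:line}
For every $r\ge1$, the graph $L(K_{3r^2})$ has a $K_{r^3}$ minor.
\end{lemma}

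\begin{proof}
Name the vertices of $K_{3r^2}$ as $x_{ij}$ for $1\le i,j\le r$, and $y_k,z_k$ for $1\le k\le r^2$. Let
\[
T_{i,k}=\{y_kx_{ij}:1\le j\le r\}\cup\{z_kx_{ji}:1\le j\le r\}.
\]
These $r^3$ sets of edges are pairwise disjoint. Each one consists of two stars that share $x_{ii}$, so it is connected in the line graph. Both $T_{i,k}$ and $T_{i',k'}$ contain an edge incident with $x_{ii'}$, so any two of the sets are adjacent in the line graph.
\end{proof}

The next lemma is the core of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:cliques}
Let $\Gamma$ be a graph with no $L(K_n)$ minor, and let $\Delta\ge1$. Let $(C_v)_{v\in S}$ be a family of cliques of $\Gamma$, possibly repeated or empty, such that each vertex of $\Gamma$ lies in at most $\Delta$ of them. Then at most $800n\Delta|S|$ pairs $\{u,v\}\subseteq S$ satisfy $C_u\cap C_v\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that the number $P$ of such pairs exceeds $800n\Delta|S|$. For each of them, fix a \emph{witness} in $C_u\cap C_v$. Select each element of $S$ independently with probability $p=\frac1{2\Delta}$. Let $A$ be the graph on the selected elements in which $uv$ is an edge if the witness of $\{u,v\}$ lies in no selected clique other than $C_u$ and $C_v$.

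Each of the $P$ pairs becomes an edge with probability at least $p^2(1-p)^\Delta\ge p^2/2$. Thus
\[
\mathbb E|E(A)|\ge \frac{pP}{4\Delta}>200n\,p|S|=200n\,\mathbb E|V(A)| .
\]
Fix an outcome with $|E(A)|>200n|V(A)|$. Then $A$ has a subgraph of minimum degree at least $200n$, and hence an immersion of $K_n$ by Lemma~\ref{lem:imm}. The edge sets of the paths of this immersion are disjoint and connected in $L(A)$. Two of them are adjacent whenever the paths have a common end. So $L(A)$ has an $L(K_n)$ minor.

The witness of an edge of $A$ lies in exactly two selected cliques, so distinct edges have distinct witnesses. If two edges share an end $v$, their witnesses both lie in the clique $C_v$ and are therefore adjacent. Hence $L(A)$ is isomorphic to a subgraph of $\Gamma$, a contradiction.
\end{proof}

To apply this lemma, we contract a few edges so that most sets of earlier neighbors become cliques. This device comes from~\cite[Section~2]{hhmr}.

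\begin{lemma}\label{lem:degenerate}
Let $t\ge4$ and $n\ge2$. If $G$ has neither a $K_t$ minor nor an $L(K_n)$ minor, then $\chi^2_\ell(G)\le1602\,n\Delta(G)+3d^4$.
\end{lemma}

\begin{proof}
We may assume that $\Delta=\Delta(G)\ge1$. Let $S$ be a nonempty set of vertices. We count the edges of $G^2[S]$.

Let $B$ be the set of vertices that belong to $N^-(v)$ for at least $d^3$ vertices $v\in S$. Then $|B|\le d|S|/d^3=|S|/d^2$. We build a graph $\Gamma$ on $B$, starting with no edges. Examine the vertices $v\in S\setminus B$ one at a time. If two vertices of $N^-(v)\cap B$ are not yet adjacent in $\Gamma$, join one such pair and declare $v$ \emph{used}.

The edges of $\Gamma$ correspond to paths of length two in $G$ through distinct vertices outside $B$, so $\Gamma$ is a minor of $G$. By~\eqref{eq:R}, it has at most $d|B|$ edges. Let $S'$ be the set of vertices of $S$ that are used or belong to $B$. Then $|S'|\le(d+1)|B|\le2|S|/d$. For $v\in S\setminus S'$, the set $C_v=N^-(v)\cap B$ is a clique of $\Gamma$.

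Every edge $uv$ of $G^2[S]$ is of one of the following types.
\begin{enumerate}
\item It is direct. By~\eqref{eq:direct}, there are at most $2d^2|S|$ such edges.
\item The sets $N^-(u)$ and $N^-(v)$ meet outside $B$. There are at most $d^4|S|$ such edges.
\item These sets meet, and $u$ or $v$ is in $S'$. There are at most $d\Delta|S'|\le2\Delta|S|$ such edges.
\item We have $u,v\notin S'$ and $C_u\cap C_v\ne\emptyset$. By Lemma~\ref{lem:cliques}, there are at most $800n\Delta|S|$ such edges.
\end{enumerate}
So $G^2[S]$ has a vertex of degree at most $(1600n+4)\Delta+2d^4+4d^2<1602\,n\Delta+3d^4$. As this holds for every $S$, the greedy algorithm colors $G^2$ from any lists of the stated size.
\end{proof}

Our constructions rely on the following observation.

\begin{lemma}\label{lem:shadow}
Let $X$ be a graph whose minimum degree exceeds the rank of $H$. If $X$ is a minor of $I_m(H)$, then $X$ is a minor of the shadow of $H$.
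\end{lemma}

\begin{proof}
By the degree condition, no branch set consists of a single copy of an edge. So every copy that lies in a branch set has a neighboring point in the same branch set. Contract each such copy into that point, and delete the other copies. The result is a subgraph of the shadow that still has $X$ as a minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\lceil t^{1/3}\rceil$ and $n=3r^2\le12t^{2/3}$. By Lemma~\ref{lem:line}, a $K_t$-minor-free graph has no $L(K_n)$ minor. Lemma~\ref{lem:degenerate} gives the upper bound.

For the lower bound, let $n=\lfloor t^{2/3}\rfloor\ge2$, $m=\lfloor\Delta/2\rfloor$ and $G=I_m(H_n)$. Points have degree $2m$ and copies have degree $n-1$, so $\Delta(G)\le\Delta$. Any two of the $nm$ copies have a common neighbor, so $\chi^2(G)\ge nm$. Since $t\ge n^{3/2}$, we have
\[
t(t-1)\ge n^3-n^{3/2}>n(n-1)(n-2)=2|E(L(K_n))| .
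\]
Thus $L(K_n)$ has too few edges to have a $K_t$ minor. As $t-1>n-1$, Lemma~\ref{lem:shadow} shows that $G$ has no $K_t$ minor either.
\end{proof}

\section{Structure of admissible hypergraphs}\label{sec:structure}

We first show that admissibility can be tested on a single graph.

\begin{lemma}\label{lem:finite}
For every proper minor-closed class $\F$, there is $m$ such that every hypergraph $H$ with $I_m(H)\in\F$ is admissible for $\F$.
\end{lemma}

\begin{proof}
Choose $t$ with $K_t\notin\F$. By~\cite{rs04}, $\F$ has finitely many excluded minors. Let $m$ be at least $|V(X)|+2|E(X)|+t$ for each of these graphs $X$. Suppose that $I_m(H)\in\F$. Since $K_{t,t}$ has a $K_t$ minor, $H$ has rank less than $t$.

Suppose that some $I_{m'}(H)$ contains an excluded minor $X$. Take a minimal model of $X$, made of a tree for each vertex and a connecting edge for each edge. Consider a copy of an edge $e$ that appears in the model. By minimality, it forms a tree by itself, or it is an end of a connecting edge, or it has at least two neighbors in its tree. At most $|e|-1$ copies of $e$ are of the last kind, because each of them links two points of $e$ and the trees contain no cycle. So the model uses at most $m$ copies of each edge. Hence $X$ is a minor of $I_m(H)$, a contradiction.
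\end{proof}

The next lemma is the fractional local ratio method, as used by Chan and Lau~\cite{cl12}. An \emph{extreme} fractional matching is a vertex of the polytope of fractional matchings.

\begin{lemma}\label{lem:ratio}
Suppose that for every nonzero extreme fractional matching $x$ of $H$, some edge $e$ satisfies $x_e>0$ and $x(N[e])\le c$. Then $\gap(H)\le c$.
\end{lemma}

\begin{proof}
Let $w$ be a nonnegative weighting. By induction on the number of edges of positive weight, we find a matching $M$ such that $c\,w(M)$ is at least the maximum weight of a fractional matching. This is trivial if $w=0$.

Otherwise, choose an extreme fractional matching $x$ of maximum weight that vanishes on the edges of weight $0$, and let $e$ be given by the hypothesis. Define $w'(f)=\max\{0,w(f)-w(e)\}$ for $f\in N[e]$, and $w'(f)=w(f)$ for the other edges. By induction, some matching $M'$ satisfies $c\,w'(M')\ge w'\cdot x$. We may assume that $w'$ is positive on $M'$. Let $M=M'$ if $M'$ contains an edge of $N[e]$, and $M=M'\cup\{e\}$ otherwise. In both cases $w(M)\ge w'(M')+w(e)$. Therefore
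\[
c\,w(M)\ge w'\cdot x+w(e)\,x(N[e])\ge w\cdot x.\qedhere
\]
\end{proof}

Part (i) below is due to F\"uredi, Kahn and Seymour~\cite{fks93}. We include the proof because part (ii) continues it.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item[(i)] If $H$ has rank at most $r$, then $\gap(H)\le r-1+\frac1r$.
\item[(ii)] If $H$ has rank at most $3$ and its shadow is $K_5$-minor-free, then $\gap(H)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a nonzero extreme fractional matching, with support $E$. Let $W$ be the set of points $p$ with $\sum_{e\ni p}x_e=1$. These $|W|$ equations determine $x$ on $E$, so $|E|\le|W|$. There are therefore at most $r|E|\le r|W|$ incidences between $W$ and $E$. Moreover, every edge $e$ satisfies
\begin{equation}\label{eq:nbhd}
x(N[e])\le x_e+r(1-x_e).
\end{equation}
Some point of $W$ lies in at most $r$ edges of $E$, and one of these edges has $x_e\ge1/r$. Now (i) follows from~\eqref{eq:nbhd} and Lemma~\ref{lem:ratio}.

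For (ii), take $r=3$. If a point of $W$ lies in at most two edges of $E$, then one of them has $x_e\ge\frac12$, and~\eqref{eq:nbhd} gives $x(N[e])\le2$. Otherwise, equality holds throughout the count of incidences. So $|E|=|W|$, every edge of $E$ is a triple contained in $W$, and every point of $W$ lies in exactly three of them. By uniqueness, $x=\frac13$ on $E$.

A $K_5$-minor-free graph on $W$ has at most $3|W|-6$ edges~\cite{w37}, so two triples of $E$ share two points. If $e$ is one of them, then $e$ meets at most five other edges of $E$, and again $x(N[e])\le2$. Lemma~\ref{lem:ratio} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
(i) Let $H$ be admissible. It has rank at most $3$, since $K_{4,4}$ has a $K_5$ minor. Its shadow is a minor of $I_3(H)$, so $\gap(H)\le2$ by Lemma~\ref{lem:gap}(ii).

Conversely, the shadow of $H_4$ is the octahedron, which is planar. So $H_4$ is admissible by Lemma~\ref{lem:shadow}. Its four edges pairwise meet, and $x=\frac12$ is a fractional matching. Hence $\gap(H_4)\ge2$.

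(ii) An admissible hypergraph has rank at most $r=s-1$, so Lemma~\ref{lem:gap}(i) gives the upper bound. Let $H$ be a projective plane of order $s-2$. It has rank $r$, and it has $r^2-r+1=s^2-3s+3$ points and as many lines. If $k\ge(s-2)^2$, then $K_{s,k}$ has more vertices than $H$ has points. Its minimum degree is $s>r$, so $H$ is admissible by Lemma~\ref{lem:shadow}. The lines pairwise meet, and $x=1/r$ is a fractional matching. Hence $\gap(H)\ge r-1+\frac1r$.
\end{proof}

\section{Coloring rules}\label{sec:rules}

Let $G$ be a $K_t$-minor-free graph with $\Delta(G)\le\Delta$. If $N^-(v)=\{u_1<\dots<u_r\}$, the \emph{prefixes} of $v$ are the sets $\{u_1,\dots,u_j\}$ with $1\le j\le r$. Let $\mult(T)$ be the number of vertices that have $T$ as a prefix. Note that $\mult$ is nonincreasing along the prefixes of a vertex.

For $\gamma>0$, a set $T$ is \emph{$\gamma$-heavy} if $\mult(T)\ge\gamma\Delta$. Let $\mathcal H_\gamma$ be the hypergraph whose edges are the $\gamma$-heavy sets. Let $h_\gamma(v)$ be the longest $\gamma$-heavy prefix of $v$, or $\emptyset$ if there is none. For an edge $T$ of $\mathcal H_\gamma$, let $\mu_\gamma(T)$ be the number of vertices $v$ with $h_\gamma(v)=T$. We also put $\mu_\gamma(\emptyset)=0$.

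A vertex with a prefix containing $w$ is a neighbor of $w$, and it has at most $d$ prefixes. Hence, for every vertex $w$,
\begin{equation}\label{eq:load}
\sum_{T\ni w}\mu_\gamma(T)\le\Delta,\quad\text{and $w$ lies in at most $d/\gamma$ edges of $\mathcal H_\gamma$.}
\end{equation}

\begin{lemma}\label{lem:round}
For all $t\ge4$ and $0<\eta<\frac12$, there are $\gamma_0>0$ and $\Delta_0$ such that the following holds whenever $\Delta\ge\Delta_0$ and $\varphi\ge\Delta$. Suppose that for every $\gamma\ge\gamma_0$, some random matching of $\mathcal H_\gamma$ contains each edge $T$ with probability at least $\mu_\gamma(T)/\varphi$. Then $\chi^2_\ell(G)\le\lceil\varphi/(1-\eta)^3\rceil$.
\end{lemma}

\begin{proof}
Let $J=\lceil d/\eta\rceil$ and $\theta=\frac1{(1-\eta)J}$. Put $\gamma_1=1$ and, for $1\le i\le J$,
\[
\beta_i=\frac{\theta\eta\gamma_i}{4d^2},\qquad \gamma_{i+1}=\frac{\beta_i}{2^{d+1}d}.
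\]
Let $\gamma_0=\gamma_J$. These constants depend only on $t$ and $\eta$, and we take $\Delta$ large compared with them. We abbreviate $\mathcal H_{\gamma_i}$, $h_{\gamma_i}$ and $\mu_{\gamma_i}$ to $\mathcal H_i$, $h_i$ and $\mu_i$. Give every vertex a list of $q=\lceil\varphi/(1-\eta)^3\rceil\le9\varphi$ colors.

An index $i\le J$ \emph{suits} $v$ if no prefix $T$ of $v$ satisfies $\gamma_{i+1}\Delta\le\mult(T)<\gamma_i\Delta$. A similar gap between scales is used in~\cite{qls26}. Each prefix rules out at most one index, so at least $J-d\ge(1-\eta)J$ indices suit $v$.

By~\eqref{eq:load}, the constant $\gamma_i/d$ is a fractional matching of $\mathcal H_i$. By~\eqref{eq:dual} and Lemma~\ref{lem:gap}(i), some random matching of $\mathcal H_i$ contains each edge with probability at least $\gamma_i/d^2$. Use this matching with probability $\eta$, and the one given by the hypothesis otherwise. We obtain a random matching $\mathcal M_i$ such that, for every edge $T$ of $\mathcal H_i$,
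\begin{equation}\label{eq:marg}
\Pr(T\in\mathcal M_i)\ge(1-\eta)\frac{\mu_i(T)}{\varphi}+\frac{\eta\gamma_i}{d^2}.
\end{equation}

Apply Lemma~\ref{lem:kpr} with $\varepsilon=\eta/(2d)$, and let $D$ be the resulting bound. For a vertex set $P$, let $\lambda(P)$ be the probability that $P$ is a part. Call $P$ a \emph{region} if $\lambda(P)>0$. We now make independent random choices according to rules $R_1$ and $R_2$, and derive the offers by rule $R_3$. The clocks in $R_2$, a form of correlated sampling~\cite{kt02}, replace the global partition by a locally determined one.

\begin{itemize}
\item Rule $R_1$. Each vertex $v$ chooses a \emph{phase} $p(v)$ uniformly among the indices that suit it.
\item Rule $R_2$. For each color $c$, each region $P$ receives an exponential \emph{clock} of rate $\lambda(P)$, a uniform \emph{label} $i\in\{1,\dots,J\}$, and a matching $M_{c,P}$ distributed as $\mathcal M_i$. For this color, a vertex is \emph{governed} by the region that has the smallest clock among those containing it.
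\item Rule $R_3$. A color $c$ in the list of $v$ is \emph{$i$-offered} to $v$ if all the vertices of $N^-(v)\cup\{v\}$ are governed by the same region $P$, this region has label $i$, and $h_i(v)$ is empty or belongs to $M_{c,P}$.
\end{itemize}

\begin{claim}\label{cl:lll}
With positive probability, the following hold for every vertex $v$ and every $i\le J$.
\begin{enumerate}
\item[(a)] At least $\theta\mu_i(h_i(v))+3\beta_i\Delta$ colors are $i$-offered to $v$.
\item[(b)] If $h_i(v)\ne\emptyset$, then at most $\theta\mu_i(h_i(v))+\beta_i\Delta$ vertices $u$ satisfy $p(u)=i$ and $h_i(u)=h_i(v)$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $\mu=\mu_i(h_i(v))$ and $Z=N^-(v)\cup\{v\}$. The set $Z$ is spanned by a star with at most $d$ edges. So in the partition of Lemma~\ref{lem:kpr}, it lies in a single part with probability at least $1-\eta/2$, and the expected number of parts that meet it is at most $1+\eta/2$.

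Fix a color. Among the regions that meet $Z$, the one with the smallest clock contains $Z$ with probability
\[
\frac{\sum_{P\supseteq Z}\lambda(P)}{\sum_{P\cap Z\neq\emptyset}\lambda(P)}\ge\frac{1-\eta/2}{1+\eta/2}\ge1-\eta .
\]
In that case it governs all of $Z$. Its label and its matching are independent of the clocks. By~\eqref{eq:marg}, the expected number of colors $i$-offered to $v$ is at least
\[
q\cdot\frac{1-\eta}{J}\left((1-\eta)\frac\mu\varphi+\frac{\eta\gamma_i}{d^2}\right)\ge\theta\mu+4\beta_i\varphi .
\]
This also holds when $h_i(v)=\emptyset$, since there is then no condition on the matching. Different colors are independent. By Hoeffding's inequality, (a) fails with probability at most $\exp(-2\beta_i^2\varphi^2/q)\le\exp(-2\beta_i^2\Delta/9)$.

The number in (b) is a sum of $\mu\le\Delta$ independent indicators, each with mean at most $\theta$. So (b) fails with probability at most $\exp(-2\beta_i^2\Delta)$.

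Event (a) depends only on the regions that meet the closed neighborhood of $v$. Event (b) depends only on the phases of vertices within distance two of $v$. Hence each of these events is mutually independent of all but at most $2J(\Delta+1)^{D+4}$ others. For large $\Delta$, the Local Lemma applies.
\end{proof}

Fix an outcome given by Claim~\ref{cl:lll}, and write $h(v)=h_{p(v)}(v)$. We say that $v$ \emph{drops} the vertices of $N^-(v)\setminus h(v)$. Two distinct vertices $u$ and $v$ are \emph{mates} if $p(u)=p(v)$ and $h(u)=h(v)\neq\emptyset$. They are \emph{rivals} if $uv$ is a direct edge, or if $p(u)=p(v)$ and one of them drops a vertex of $N^-(u)\cap N^-(v)$.

\begin{claim}\label{cl:order}
The vertices can be arranged in a sequence in which each vertex $v$ is preceded by at most $2\beta_{p(v)}\Delta$ of its rivals.
\end{claim}

\begin{proof}
Suppose that a vertex $v$ of phase $i$ drops $w$. The prefix $T$ of $v$ that ends at $w$ is not $\gamma_i$-heavy. Since $i$ suits $v$, we have $\mult(T)<\gamma_{i+1}\Delta$. By~\eqref{eq:R}, $T\setminus\{w\}\subseteq R(w)$, so there are at most $2^d$ possibilities for $T$ once $w$ is given. Thus at most $2^d\gamma_{i+1}\Delta$ vertices of phase $i$ drop $w$.

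Orient each direct edge towards its earlier end. Orient every other pair of rivals towards a vertex of the pair that drops a common earlier neighbor. By~\eqref{eq:direct}, a vertex of phase $i$ has outdegree at most
\[
2d^2+d\,2^d\gamma_{i+1}\Delta=2d^2+\tfrac12\beta_i\Delta\le\beta_i\Delta .
\]
So in any nonempty vertex set $S$, the numbers of rivals inside $S$ add up to at most $\sum_{v\in S}2\beta_{p(v)}\Delta$. Some $v\in S$ therefore has at most $2\beta_{p(v)}\Delta$ rivals in $S$. Put it last, and repeat with $S\setminus\{v\}$.
\end{proof}

Color the vertices in this sequence. Give each vertex $v$ a color that is $p(v)$-offered to it and does not yet appear on a mate or a rival of $v$. This is possible by Claims~\ref{cl:lll} and~\ref{cl:order}; note that the count in (b) includes $v$ itself.

Suppose that the ends of an edge $uv$ of $G^2$ receive the same color $c$. They are not rivals, so there is a vertex $w\in N^-(u)\cap N^-(v)$. Let $P$ be the region that governs $w$ for the color $c$. By $R_3$, both $p(u)$ and $p(v)$ equal the label of $P$. As $u$ and $v$ are not rivals, neither drops $w$. So $h(u)$ and $h(v)$ are edges of the matching $M_{c,P}$ that both contain $w$, and they are equal. Then $u$ and $v$ are mates, a contradiction.
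\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\Delta=\Delta(G)$ and $\varphi=\chi^2_f(G)\ge\Delta$. Take a random independent set $I$ of $G^2$ that contains each vertex with probability at least $1/\varphi$. For any $\gamma$, the nonempty sets $h_\gamma(v)$ with $v\in I$ form a matching of $\mathcal H_\gamma$. The vertices $v$ with $h_\gamma(v)=T$ form a clique of $G^2$, so this matching contains $T$ with probability at least $\mu_\gamma(T)/\varphi$. Apply Lemma~\ref{lem:round} with $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Choose $t\ge4$ with $K_t\notin\F$, and let $\rho=\rho(\F)$. Since $\F$ contains all stars, $\rho\ge1$. Admissible hypergraphs have rank less than $t$, so $\rho$ is finite by Lemma~\ref{lem:gap}(i).

\emph{Lower bound.} Let $H$ be admissible. Choose a weighting $w$ and a fractional matching $x$ such that $w\cdot x=\gap(H)$ and every matching has weight at most $1$. Let $G$ be the subgraph of $I_\Delta(H)$ that keeps $\lfloor x_e\Delta\rfloor$ copies of each edge $e$. Then $G\in\F$, and $\Delta(G)\le\Delta$ once $\Delta$ is at least the rank of $H$. In a $2$-distance coloring of $G$, the copies of any one color correspond to distinct edges that form a matching. Hence
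\[
\chi^2(G)\ge\sum_e w(e)\lfloor x_e\Delta\rfloor=(\gap(H)-o(1))\Delta .
\]

\emph{Upper bound.} Fix $0<\eta<\frac12$. Let $m$ be given by Lemma~\ref{lem:finite} and $\gamma_0$ by Lemma~\ref{lem:round}. Let $G\in\F$ satisfy $\Delta(G)\le\Delta$, with $\Delta$ large, and let $\gamma\ge\gamma_0$.

Mark each vertex of $G$ independently with probability $\eta/(2d)$. Let $\mathcal H'$ consist of the edges of $\mathcal H_\gamma$ that contain no marked vertex and are a prefix of at least $dm$ marked vertices. An edge of $\mathcal H_\gamma$ has size at most $d$ and is a prefix of at least $\gamma_0\Delta$ vertices. For large $\Delta$, it therefore belongs to $\mathcal H'$ with probability at least $1-\eta$.

A vertex has at most $d$ prefixes. So by Hall's theorem, we can assign to each edge $T$ of $\mathcal H'$ a set of $m$ marked vertices with prefix $T$, in such a way that these sets are disjoint. The points of $\mathcal H'$ are unmarked, so $G$ contains $I_m(\mathcal H')$ as a subgraph. By Lemma~\ref{lem:finite}, $\mathcal H'$ is admissible.

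By~\eqref{eq:load}, $\mu_\gamma/\Delta$ is a fractional matching. Given $\mathcal H'$, property~\eqref{eq:dual} provides a random matching that contains each edge $T$ of $\mathcal H'$ with probability at least $\mu_\gamma(T)/(\rho\Delta)$. Averaging over the marks, we see that the hypothesis of Lemma~\ref{lem:round} holds with $\varphi=\rho\Delta/(1-\eta)$. Thus $\chi^2_\ell(G)\le\lceil\rho\Delta/(1-\eta)^4\rceil$. Since $\eta$ is arbitrary and $\chi^2\le\chi^2_\ell$, the theorem follows.
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:degenerate} shows that a large ratio $\chi^2_\ell(G)/\Delta(G)$ in a minor-closed class is always caused, for large degree, by the line graph of a large complete graph. It can be applied to other parameters than the Hadwiger number. For example, $L(K_n)$ has treewidth at least $n^2/4$ for $n\ge4$~\cite{hw15}, so graphs of treewidth at most $k$ satisfy $\chi^2_\ell(G)=O(\sqrt k\,\Delta(G)+k^8)$. The order $\sqrt k$ is optimal, because $I_m(H_n)$ has treewidth at most $\binom n2$.

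Several questions are not settled here. We did not optimize the constants in Theorem~\ref{thm:main}, and its two bounds match only when $\Delta$ is at least a fixed power of $t$. We do not know whether $O(t^{2/3}\Delta)$ colors suffice for every $\Delta$. We also do not know whether the error $o(\Delta)$ in Theorem~\ref{thm:formula} can be replaced by a constant, even for $K_5$-minor-free graphs.

Finally, our proofs need an excluded minor, and a bound on the maximum average degree is not enough for them. In particular, they do not decide the question of Hocquard, Kim and Pierron~\cite{hkp19} of whether about $\frac52\Delta$ colors suffice when the maximum average degree is less than $4$.

\end{document}
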